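\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sQ}{\mathscr{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\exch}[3]{\raisebox{-0.4cm}{\begin{tikzpicture}[scale=0.68]
\draw (-1.3,1.1)--(2.3,1.1) (-1.3,0.3)--(2.3,0.3);
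\draw[blue,fill=white] (0,0) rectangle (1,1.4);
\node at (0.5,0.7) {$\Psi$};
\node[draw=blue,fill=white,inner sep=1.5pt] at (#1,#2) {\scriptsize$#3$};
\end{tikzpicture}}}

\begin{document}

\title{The Wielandt Inequality for Positive Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a Wielandt inequality for arbitrary positive maps. If a positive map on $M_n(\bC)$, $n\geq2$, is primitive, then its $7n(n-1)$-th power sends every nonzero positive-semidefinite matrix to a positive-definite one. The quadratic order is optimal. We assume neither complete positivity, nor the Schwarz inequality, nor any normalization. The proof uses a multiplicative structure, resembling that of the Perron-Frobenius space, on supports that move in time. As a consequence, the maximal exponent of an irreducible symmetric cone is comparable to its dimension.
\end{abstract}

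\maketitle
\tableofcontents

\section{Introduction}

A nonnegative matrix is primitive when one of its powers has no zero entry. For such a matrix, the Perron-Frobenius (PF) theorem identifies the limit of the normalized powers. Wielandt's inequality \cite{Wie50} says how soon the zeros disappear: for an $n\times n$ matrix they are gone after $n^2-2n+2$ steps, and this number is best possible. Both results are basic tools for Markov chains and directed graphs \cite{Sen06}.

Evans and H{\o}egh-Krohn extended the PF theorem to all positive maps on matrix algebras \cite{EH78}. Wielandt's inequality has been harder to extend. A positive map $\Phi$ on $M_n(\bC)$ is primitive if some power $\Phi^k$ sends every nonzero $x\geq0$ to an invertible matrix, and the least such $k$ is its index $\gamma(\Phi)$. For completely positive $\Phi$, Sanz, P\'erez-Garc\'{\i}a, Wolf and Cirac proved $\gamma(\Phi)\leq n^4$ \cite{SPWC10}. Micha{\l}ek and Shitov lowered this to $O(n^2\log n)$ \cite{MS19}, and Shitov to $n^2+2n-4$ \cite{Shi23}. These results concern spans of products of Kraus operators, which a general positive map does not have.

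The question of a Wielandt inequality for positive maps goes back to \cite{SPWC10}. Rahaman obtained the bound $2(n-1)^2$ for trace-preserving maps satisfying the Schwarz inequality \cite{Rah20}. Aubrun and Bai solved the case $n=2$ by computing the maximal exponents of the Lorentz cones \cite{AB23}. There the largest index is $4$ for positive maps and $3$ for quantum channels, so the two problems are different. For general positive maps, to our knowledge, no bound polynomial in $n$ was known.

In this paper, we determine the order of the largest index. For $n\geq2$,
\begin{align}\label{eq:intro}
n^2-2n+2\;\leq\;\max_{\Phi}\gamma(\Phi)\;\leq\;7n(n-1),
\end{align}
where $\Phi$ runs over all primitive positive maps on $M_n(\bC)$. The lower bound is Wielandt's example. The upper bound follows from an estimate valid at all times (Theorem \ref{thm:main}): for every nonzero $x\geq0$,
\begin{align*}
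\rank\Phi^k(x)\geq\min\Big\{n,\frac{k+1}{7n}\Big\}.
\end{align*}
This rate is also optimal up to the constant. We do not determine the exact maximum in \eqref{eq:intro}.

Our argument has parallels with the work of Huang, Jaffe, Liu and Wu on the quantum PF space \cite{HJLW23}. They found a multiplicative structure on the PF eigenspace of an $\mathfrak F$-positive element, a planar algebraic generalization of a completely positive map, by studying the supports of eigenvectors. Their argument has two steps. First, a PF eigenvector on the opposite side is a conserved weight, and conservation forces an invariant support to have an invariant complement. Second, positivity turns two complementary invariant supports into an exchange relation, which is a linear equation.

A primitive map has no proper invariant support, but it may have a long chain of supports, each mapped into the next. Both steps have analogues for chains. Our conserved weight is an integer, defined by a minimum cut, and we call the chains that conserve it PF chains. The exchange relation survives the loss of $\mathfrak F$-positivity in a symmetrized, real-linear form. Together they show that a long PF chain either produces one of at most half its weight, or splits the space into pieces connected by a system of matrix units. In the second case the chain continues forever, which primitivity forbids. Hence the weight must increase at least once in every $7n$ steps.

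We proceed in the following order. In \S\ref{sec:pre} we recall Wielandt's theorem and the action of a positive map on supports. In \S\ref{sec:PF} we construct the weights and the lattice of PF chains. In \S\ref{sec:structure} we prove the exchange relation and the affine structure of complements. In \S\ref{sec:main} we bound the length of PF chains and prove \eqref{eq:intro}. In \S\ref{sec:app} we treat $C^*$-algebras and symmetric cones, and compare our approach with the one for Schwarz maps.

\section{Preliminary}\label{sec:pre}

In this section, we fix the definitions and restate the problem in terms of subspaces.

\subsection{Exponents and the Classic Wielandt Inequality}

A proper cone is a closed, pointed, convex cone with nonempty interior in a finite-dimensional real vector space.

\begin{definition}
Suppose $\cK$ is a proper cone and $T$ is a linear map with $T\cK\subseteq\cK$. We say $T$ is \textbf{primitive} if $T^k$ maps $\cK\setminus\{0\}$ into the interior of $\cK$ for some $k\geq1$. The least such $k$ is the \textbf{index} $\gamma(T)$. The \textbf{maximal exponent} $\gamma(\cK)$ is the supremum of $\gamma(T)$ over all primitive $T$.
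\end{definition}

Maximal exponents of polyhedral cones are studied in \cite{LPT13}. Positive maps on $M_n(\bC)$ correspond to the cone $M_n(\bC)^+$ of positive-semidefinite matrices.

\begin{theorem}[\bf The Classic Wielandt Inequality \cite{Wie50}]\label{thm:classic}
For $n\geq2$, we have $\gamma(\bR_+^n)=n^2-2n+2$. This value is attained by the adjacency matrix of the directed cycle $1\to2\to\cdots\to n\to1$ with the extra edge $n\to2$.
\end{theorem}

\begin{remark}\label{rem:lower}
Let $\Phi_0(x)=\sum_{i\to j}x_{ii}E_{jj}$, where the sum is over the edges of this graph. Then $\Phi_0$ is a positive map of index $n^2-2n+2$. The endpoint of a walk of length $k$ from the vertex $1$ is determined by the number of times the walk uses the extra edge, which is at most $k/(n-1)$. Thus $\rank\Phi_0^k(E_{11})\leq1+k/(n-1)$.
\end{remark}

\begin{remark}\label{rem:finite}
Finiteness of the maximal exponent is elementary when the boundary of $\cK\subseteq\bR^N$ is $\cK\cap\{f=0\}$ for a form $f$ of degree $r$. The forms $f\circ T^k$ lie in a space of dimension $M=\binom{N+r-1}{r}$, so those with $k<M$ span all of them. Hence an orbit whose first $M$ points lie on the boundary stays there. A primitive map preserves the interior, so $\gamma(\cK)\leq M$. For $M_n(\bC)^+$ and $f=\det$, this bound grows faster than exponentially in $n$.
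\end{remark}

\subsection{Supports and Chains}

\begin{notation}
Until the end of \S\ref{sec:main}, we fix $n\geq2$, the space $H=\bC^n$, and a primitive positive map $\Phi$ on $M_n(\bC)$. We write $\cR(x)$ for the range of $x$ and $p_V$ for the orthogonal projection onto a subspace $V$. The \textbf{support map} of $\Phi$ is
\[
\phi(V)=\cR(\Phi(p_V)).
\]
\end{notation}

If $x\geq0$ has range $V$, then $cp_V\leq x\leq c'p_V$ for some $c,c'>0$, so $\cR(\Phi(x))=\phi(V)$. It follows that $\phi^k$ is the support map of $\Phi^k$, and that
\begin{align}\label{eq:join}
\phi(V+W)=\phi(V)+\phi(W),\qquad\phi(V\cap W)\subseteq\phi(V)\cap\phi(W).
\end{align}
Let $\Phi^\dagger$ be the adjoint of $\Phi$ with respect to the trace. It is positive and primitive, and its support map $\phi^\dagger$ satisfies
\begin{align}\label{eq:dual}
\phi(V)\subseteq W\iff\Tr(\Phi(p_V)p_{W^\perp})=0\iff\phi^\dagger(W^\perp)\subseteq V^\perp.
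\end{align}

\begin{definition}
A \textbf{chain} of length $\ell\geq0$ is a sequence of subspaces $(V_0,\ldots,V_\ell)$ with $\phi(V_j)\subseteq V_{j+1}$ for $0\leq j<\ell$. It is \textbf{proper} if no term equals $0$ or $H$.
\end{definition}

\begin{lemma}\label{lem:primitive}
The following statements hold:
\begin{enumerate}
\item $\phi(H)=H$, and $\phi(V)\neq0$ if $V\neq0$.
\item Every proper chain has length less than $\gamma(\Phi)$.
\item If $V\neq0$ and $\phi^s(V)\subseteq V$ for some $s\geq1$, then $V=H$.
\item If $(V_0,\ldots,V_{n-1})$ is a proper chain, then $\sum_jV_j=H$ and $\bigcap_jV_j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements follow from $\phi^{\gamma(\Phi)}(V)=H$ for $V\neq0$.

(4) For $W\neq0$, the spaces $W+\phi(W)+\cdots+\phi^t(W)$ increase strictly with $t$ until they become invariant under $\phi$. By (3), they equal $H$ at $t=n-1$. Taking $W=V_0$ gives the first equality. For $W=\bigcap_jV_j$ and $0\leq t<n$, we have $\phi^t(W)\subseteq\phi^t(V_{n-1-t})\subseteq V_{n-1}\neq H$. So $W=0$.
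\end{proof}

\section{PF Theory for Supports}\label{sec:PF}

The dimension can go up and down along a chain. In this section, we replace it by a weight that never decreases, and we study the chains along which this weight is conserved.

\subsection{Cuts and Weights}

A cut is a chain in which one may discard dimensions at each step, at unit cost.

\begin{definition}
A \textbf{cut} of length $\ell\geq0$ is a sequence $\mathbf c=(A_j,B_j)_{j=0}^\ell$ of pairs of subspaces such that
\[
A_j\subseteq B_j\quad(0\leq j\leq\ell),\qquad\phi(A_j)\subseteq B_{j+1}\quad(0\leq j<\ell).
\]
We say that it goes from $B_0$ to $A_\ell$. Its \textbf{cost} is
\[
|\mathbf c|=\sum_{j=0}^\ell(\dim B_j-\dim A_j).
\]
\end{definition}

The cuts of cost zero are exactly the chains. We use three operations on cuts.

\emph{Gluing.} A cut with last pair $(V,B)$ and a cut with first pair $(A,V)$ can be joined by replacing these two pairs with $(A,B)$. The costs add.

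\emph{Padding.} A cut to $0$ can be extended on the right by pairs $(0,0)$, and a cut from $H$ can be extended on the left by pairs $(H,H)$. The cost is unchanged.

\emph{Uncrossing.} By \eqref{eq:join}, the termwise sum $\mathbf c\vee\mathbf c'$ and the termwise intersection $\mathbf c\wedge\mathbf c'$ of two cuts of equal length are cuts. The dimension formula gives
\begin{align}\label{eq:uncross}
|\mathbf c\vee\mathbf c'|+|\mathbf c\wedge\mathbf c'|=|\mathbf c|+|\mathbf c'|.
\end{align}

\begin{definition}
The \textbf{weight} $\alpha(V)$ is the least cost of a cut from $V$ to $0$, and the \textbf{coweight} $\beta(V)$ is the least cost of a cut from $H$ to $V$. Cuts of all lengths are allowed. We set
\[
\kappa=\alpha(H)=\beta(0),\qquad m=n-\kappa.
\]
\end{definition}

\begin{proposition}\label{prop:weights}
The weight and the coweight have the following properties:
\begin{enumerate}
\item If $V\subseteq W$, then $\alpha(V)\leq\alpha(W)\leq\dim W$.
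\item $\alpha(V)=0$ if and only if $V=0$, and $\beta(V)=0$ if and only if $V=H$.
\item $\alpha(V+W)+\alpha(V\cap W)\leq\alpha(V)+\alpha(W)$, and likewise for $\beta$.
\item $\alpha(V)+\beta(V)\geq\kappa$.
\item If $\phi(V)\subseteq W$, then $\alpha(V)\leq\alpha(W)$.
\item $\beta(V)=\alpha^\dagger(V^\perp)$, where $\alpha^\dagger$ is the weight for $\Phi^\dagger$. In particular, $\Phi$ and $\Phi^\dagger$ have the same $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In a cut from $W$ to $0$, replace the first pair $(A_0,W)$ by $(A_0\cap V,V)$. This does not increase the cost. The single pair $(0,W)$ is a cut of cost $\dim W$.

(2) By Lemma \ref{lem:primitive}(1), a chain ending at $0$ consists of zeros, and a chain starting at $H$ consists of copies of $H$.

(3) Pad two optimal cuts to the same length and apply \eqref{eq:uncross}.

Statements (4) and (5) follow by gluing.

(6) By \eqref{eq:dual}, the assignment $(A_j,B_j)_j\mapsto(B_{\ell-j}^\perp,A_{\ell-j}^\perp)_j$ is a cost-preserving bijection from cuts for $\Phi$ to cuts for $\Phi^\dagger$. It takes cuts from $H$ to $V$ onto cuts from $V^\perp$ to $0$.
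\end{proof}

\begin{remark}
The weight satisfies $\alpha(V)=\min_{A\subseteq V}\{\dim(V/A)+\alpha(\phi(A))\}$, so it is an eigenvector in the min-plus sense. It plays the role that the right PF eigenvector has in \cite[Lemma 5.6]{HJLW23}. Uncrossing is the standard device from the theory of minimum cuts and submodular functions \cite{Sch03}.
\end{remark}

The inequality in Proposition \ref{prop:weights}(4) is reversed after a delay of $m$ steps.

\begin{proposition}\label{prop:delay}
For every chain $(V_0,\ldots,V_m)$, we have $\alpha(V_0)+\beta(V_m)\leq\kappa$.
\end{proposition}

\begin{proof}
Let $\kappa_\ell$ be the least cost of a cut of length $\ell$ from $H$ to $0$. By padding, this sequence of integers is nonincreasing. It starts at $\kappa_0=n$ and has limit $\kappa$.

We first show that it is convex. Let $\ell\geq1$ and take optimal cuts of lengths $\ell+1$ and $\ell-1$. Pad the second by one pair on each side. The sum of the two cuts has $B_1=H$ and $A_{\ell+1}=0$. Their intersection has $B_0=H$ and $A_\ell=0$. Each therefore costs at least $\kappa_\ell$, and \eqref{eq:uncross} gives $2\kappa_\ell\leq\kappa_{\ell+1}+\kappa_{\ell-1}$. So the sequence decreases strictly until it becomes constant, and $\kappa_m=\kappa$.

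Now uncross the given chain with a cut of length $m$ and cost $\kappa$ from $H$ to $0$. The intersection goes from $V_0$ to $0$, the sum goes from $H$ to $V_m$, and their costs add up to $\kappa$.
\end{proof}

\subsection{PF Chains}

\begin{definition}
A subspace $V$ is \textbf{balanced} if $\alpha(V)+\beta(V)=\kappa$. A \textbf{PF chain} is a chain $U$ whose terms are balanced and have a common weight, denoted by $\alpha(U)$. We write $\sQ_\ell$ for the set of PF chains of length $\ell$.
\end{definition}

Any block of consecutive terms of a PF chain is a PF chain of the same weight. Sums and intersections of chains are taken termwise.

\begin{proposition}[\bf Lattice Structure]\label{prop:lattice}
If $U,V\in\sQ_\ell$, then $U+V$ and $U\cap V$ belong to $\sQ_\ell$, and
\begin{align}\label{eq:modular}
\alpha(U+V)+\alpha(U\cap V)=\alpha(U)+\alpha(V).
\end{align}
A PF chain of weight $0$ consists of zeros, one of weight $\kappa$ consists of copies of $H$, and all others are proper.
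\end{proposition}

\begin{proof}
Fix $j$. By Proposition \ref{prop:weights}(3), the values of $\alpha+\beta$ at $U_j+V_j$ and at $U_j\cap V_j$ add up to at most $2\kappa$. Each is at least $\kappa$. Thus both spaces are balanced, and both inequalities in Proposition \ref{prop:weights}(3) are equalities. In particular,
\[
\alpha(U_j+V_j)+\alpha(U_j\cap V_j)=\alpha(U)+\alpha(V).
\]
The two terms on the left are nondecreasing in $j$, so they are constant. The last assertion follows from Proposition \ref{prop:weights}(2).
\end{proof}

\section{Structures of PF Chains}\label{sec:structure}

So far we have only used the order properties of $\phi$. In this section, we use the linearity of $\Phi$, through an exchange relation.

\subsection{The Exchange Relation}

The idempotents in the next lemma need not be self-adjoint.

\begin{lemma}[\bf Exchange Relation]\label{lem:exchange}
Let $H_1,H_2$ be finite-dimensional Hilbert spaces, and let $\Psi:\mathcal B(H_1)\to\mathcal B(H_2)$ be a positive map with support map $\psi$. For idempotents $P$ on $H_1$ and $Q$ on $H_2$, the following are equivalent:
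\begin{enumerate}
\item $\psi(\cR(P))\subseteq\cR(Q)$ and $\psi(\ker P)\subseteq\ker Q$.
\item $\Psi(Px+xP^*)=Q\Psi(x)+\Psi(x)Q^*$ for all $x\in\mathcal B(H_1)$.
\end{enumerate}
\end{lemma}

As a tensor network, with the input on the left, statement (2) reads
\begin{align*}
\exch{-0.7}{0.3}{P}+\exch{-0.7}{1.1}{P^*}=\exch{1.7}{0.3}{Q}+\exch{1.7}{1.1}{Q^*}\;.
\end{align*}

\begin{proof}
$(1)\Rightarrow(2)$ Let $v\in\cR(P)$ and $w\in\ker P$. The operators $(v+w)(v+w)^*$ span $\mathcal B(H_1)$, so it suffices to check (2) on $vv^*$, $ww^*$ and $vw^*+wv^*$. For $x=vv^*$ both sides equal $2\Psi(x)$. For $x=ww^*$ both sides vanish.

Let $x=vw^*+wv^*$ and $y=\Psi(x)$. Then $Px+xP^*=x$, so we must show that $y=Qy+yQ^*$. For all real $t$,
\[
\Psi(vv^*)+ty+t^2\Psi(ww^*)\geq0.
\]
Multiply by $I-Q$ on the left and by its adjoint on the right. The constant term disappears, and letting $t\to0$ from both sides gives $(I-Q)y(I-Q)^*=0$. Do the same with $Q$. Now the quadratic term disappears, and letting $t\to\pm\infty$ gives $QyQ^*=0$. The difference of these two equations is $y-Qy-yQ^*=0$.

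$(2)\Rightarrow(1)$ For $v\in\cR(P)$, the positive operator $y=\Psi(vv^*)$ satisfies $2y=Qy+yQ^*$. Hence $(I-Q)y(I-Q)^*=0$, and so $(I-Q)y=0$. For $w\in\ker P$, the positive operator $y=\Psi(ww^*)$ satisfies $Qy+yQ^*=0$. Hence $QyQ^*=0$, and so $Qy=0$.
\end{proof}

\begin{remark}
Lemma \ref{lem:exchange} is an analogue of \cite[Lemma 5.5]{HJLW23}, and it is related to the Jordan multiplicative domain of a positive map \cite{Sto13}. If $\Psi$ is completely positive, then (1) says that every Kraus operator intertwines $P$ and $Q$. In that case $P$ passes through $\Psi$ along each string separately, as in the exchange algebras of \cite{HJLW23}. For the transpose map, with $Q=\overline P$, only the sum over the two strings passes through. This is why our scalars below are real.
\end{remark}

\subsection{The Affine Structure of Complements}

Let $Y\subseteq W$ be subspaces. We identify a complement $Z$ of $Y$ in $W$ with the idempotent on $W$ having range $Z$ and kernel $Y$. These idempotents form an affine space. For two complements $Z^0,Z^1$ with idempotents $P^0,P^1$, and for $t\in\bR$, we write $Z^t$ for the complement with idempotent $(1-t)P^0+tP^1$.

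\begin{corollary}\label{cor:line}
Suppose $W=Y\oplus Z^0=Y\oplus Z^1$ and $\widetilde W=\widetilde Y\oplus\widetilde Z^0=\widetilde Y\oplus\widetilde Z^1$. If $\phi(Y)\subseteq\widetilde Y$ and $\phi(Z^t)\subseteq\widetilde Z^t$ for $t=0,1$, then $\phi(Z^t)\subseteq\widetilde Z^t$ for all real $t$.
\end{corollary}

\begin{proof}
Since $\phi(W)\subseteq\widetilde W$, the map $\Phi$ restricts to a positive map from $\mathcal B(W)$ to $\mathcal B(\widetilde W)$. Apply Lemma \ref{lem:exchange}, whose statement (2) is real-linear in $(P,Q)$.
\end{proof}

Thus real lines preserve the chain condition. They also preserve balance.

\begin{lemma}\label{lem:balanced}
Suppose $Y,Z^0,Z^1$ are balanced and $H=Y\oplus Z^0=Y\oplus Z^1$. Then $Z^t$ is balanced, of weight $\kappa-\alpha(Y)$, for all real $t$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:lattice} with $\ell=0$, for $i=0,1$ we have
\[
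\alpha(Y)+\alpha(Z^i)=\kappa,\qquad\beta(Y)+\beta(Z^i)=\kappa.
\]
Using only the first of these equations, we show that
\begin{align}\label{eq:alphat}
\alpha(Z^t)\leq\kappa-\alpha(Y).
\end{align}

Take optimal cuts $\mathbf y,\mathbf z^0,\mathbf z^1,\mathbf h$ from $Y,Z^0,Z^1,H$ to $0$, all of one length. Among the optimal cuts of this length from $H$ to $0$, choose $\mathbf h$ so that the sum of the dimensions of its terms is least. The cut $\mathbf y\vee\mathbf h$ goes from $H$ to $0$, so it costs at least $|\mathbf h|$. By \eqref{eq:uncross}, $\mathbf y\wedge\mathbf h$ is again an optimal cut from $Y$ to $0$. We may therefore assume that $\mathbf y$ is termwise contained in $\mathbf h$, and likewise $\mathbf z^0$ and $\mathbf z^1$.

For $i=0,1$, we have $|\mathbf y\vee\mathbf z^i|+|\mathbf y\wedge\mathbf z^i|=\kappa$, and $\mathbf y\vee\mathbf z^i$ goes from $H$ to $0$. So $\mathbf y\vee\mathbf z^i$ is optimal, and it equals $\mathbf h$ by minimality. Moreover, $\mathbf y\wedge\mathbf z^i$ is a chain ending at $0$, so all its terms vanish. Thus each term of $\mathbf h$ is the direct sum of the corresponding terms of $\mathbf y$ and $\mathbf z^i$.

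Define $\mathbf z^t=(A_j^t,B_j^t)_j$ term by term, on the real line of complements through $\mathbf z^0$ and $\mathbf z^1$. For $i=0,1$, the idempotent with range $B_j^i$ restricts to the one with range $A_j^i$. Hence $A_j^t\subseteq B_j^t$. Corollary \ref{cor:line} gives $\phi(A_j^t)\subseteq B_{j+1}^t$. So $\mathbf z^t$ is a cut from $Z^t$ to $0$. Its terms have the same dimensions as those of $\mathbf z^0$, so it has the same cost. This proves \eqref{eq:alphat}.

If $P$ has range $Z$ and kernel $Y$, then $I-P^*$ has range $Z^\perp$ and kernel $Y^\perp$. So the spaces $(Z^t)^\perp$ form a real line of complements of $Y^\perp$. By Proposition \ref{prop:weights}(6), the same argument for $\Phi^\dagger$ gives $\beta(Z^t)\leq\kappa-\beta(Y)$. Adding \eqref{eq:alphat}, we obtain $\alpha(Z^t)+\beta(Z^t)\leq\kappa$. By Proposition \ref{prop:weights}(4), equality holds throughout.
\end{proof}

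Let $X,Y$ be chains of the same length with $X\cap Y=0$. For a sequence $T=(T_j)$ of linear maps $T_j:X_j\to Y_j$, we denote by $\Gamma(T)$ the sequence of graphs $\{x+T_jx:x\in X_j\}$.

\begin{theorem}[\bf Affine Structure]\label{thm:affine}
Suppose $X,Y\in\sQ_\ell$ and $X_j\oplus Y_j=H$ for all $j$. Then the sequences $T=(T_j:X_j\to Y_j)$ with $\Gamma(T)\in\sQ_\ell$ form a real vector space. Each such graph has weight $\alpha(X)$.
\end{theorem}

\begin{proof}
If $P_j$ is the idempotent with range $X_j$ and kernel $Y_j$, then the idempotent of $\Gamma(T)_j$ is $P_j+T_jP_j$, which is affine in $T_j$. By Corollary \ref{cor:line} and Lemma \ref{lem:balanced}, our set contains the real line through any two of its elements. It also contains $0$, so it is a real vector space. The weight is given by \eqref{eq:modular}.
\end{proof}

\section{The Wielandt Inequality}\label{sec:main}

In this section, we show that proper PF chains have length $O(n)$ by repeatedly halving the weight. A halving induction on the rank of a matrix appears in \cite{MS19}. Here the losses of length are dominated by geometric series, so no logarithm arises.

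\subsection{Splitting a PF Chain}

\begin{definition}
Let $U\in\sQ_\ell$ be proper, and let $s=\kappa/\alpha(U)$. We say $U$ is \textbf{split} if $s$ is an integer and
\[
H=U_j\oplus U_{j+1}\oplus\cdots\oplus U_{j+s-1}\qquad(0\leq j\leq\ell-s+1).
\]
\end{definition}

\begin{lemma}\label{lem:nonsplit}
Let $U\in\sQ_\ell$ be proper of weight $u$, and let $s=\kappa/u$. Suppose that $\ell\geq n+s$ and that $U$ is not split. Then there is a PF chain of some weight $v$ with $0<v\leq u/2$, and of length at least $\ell-s-\kappa/v$.
\end{lemma}

\begin{proof}
For $1\leq t\leq\ell+1$, put $S^t_j=U_j+\cdots+U_{j+t-1}$. By Proposition \ref{prop:lattice}, $S^t$ is a PF chain of length $\ell-t+1$. Let $a_t$ be its weight, and put $S^0=0$ and $a_0=0$. For $1\leq t\leq\ell$,
\[
S_0^t+S_1^t=S_0^{t+1},\qquad S_0^t\cap S_1^t\supseteq S_1^{t-1}.
\]
By \eqref{eq:modular}, the increments $\delta_t=a_{t+1}-a_t\geq0$ are nonincreasing. We have $\delta_0=u$. Lemma \ref{lem:primitive}(4) gives $a_n=\kappa$, so $\delta_n=0$. Let $t$ be the least index with $\delta_t<u$. Then $a_t=tu$ and $1\leq t\leq s$. There are three cases.

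Suppose $\delta_t=0$. Then all later increments vanish, so $tu=\kappa$ and $t=s$. For $1\leq i<s$, the space $S_j^i\cap U_{j+i}$ has weight $a_i+u-a_{i+1}=0$, so it is zero. Also $S_j^s=H$. Thus $U$ is split, contrary to our assumption.

Suppose $u/2\leq\delta_t<u$. Then $(S_j^t\cap U_{j+t})_j$ is a PF chain of length $\ell-t$ and weight $u-\delta_t$, as required.

Suppose $0<\delta_t<u/2$. Then $W=S^t$ is proper, and its length $\ell-t+1$ is at least $n$. For $0\leq i<n$, let $b_i$ be the weight of the PF chain $I^i_j=W_j\cap\cdots\cap W_{j+i}$. By \eqref{eq:modular}, $b_0-b_1=\delta_t$. For $1\leq i\leq n-2$,
\[
I_0^i\cap I_1^i=I_0^{i+1},\qquad I_0^i+I_1^i\subseteq I_1^{i-1}.
\]
So the decrements $b_i-b_{i+1}$ are nonincreasing. Lemma \ref{lem:primitive}(4) gives $b_{n-1}=0$. Let $i$ be the last index with $b_i>0$, and put $v=b_i$. Then $v=b_i-b_{i+1}\leq\delta_t<u/2$ and $(i+1)v\leq b_0\leq\kappa$. The chain $I^i$ has weight $v$ and length $\ell-t+1-i\geq\ell-s-\kappa/v$.
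\end{proof}

\subsection{The Multiplicative Structure of a Split Chain}

\begin{lemma}\label{lem:split}
Let $U\in\sQ_\ell$ be split of weight $u$, and let $s=\kappa/u$. Suppose that $\ell\geq2s+2n/s$. Then there is a PF chain of some weight $v$ with $0<v\leq u/2$, and of length at least $\ell-2s-2n/s$.
\end{lemma}

\begin{proof}
Note that $s\geq2$. Put $q=\lfloor2n/s\rfloor$, $p_1=\ell-2s+1$ and $p_0=p_1-q$. Assume that the conclusion fails. Then, for every $p$ with $p_0\leq p\leq p_1$,
\begin{align}\label{eq:gap}
Z\in\sQ_p\ \text{ and }\ \alpha(Z)\leq u/2\quad\Longrightarrow\quad Z=0.
\end{align}
We will construct an infinite proper chain.

Fix $p$ in this range. We call an element of $\sQ_p$ of weight $u$ a \emph{point}. The shifts $X^a=(U_{a+j})_{j=0}^p$, for $0\leq a\leq2s-1$, are points. At each time $j$,
\[
H=X_j^0\oplus\cdots\oplus X_j^{s-1}.
\]
From now on the indices $a,b,c$ lie in $\{0,\ldots,s-1\}$. Let $\pi_j^a$ be the coordinate projection onto $X_j^a$. Its kernels form the PF chain $C^a=\sum_{b\neq a}X^b$, of weight $\kappa-u$.

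\smallskip
\noindent\emph{Step 1. For a point $Z$ and an index $a$, the maps $\pi_j^a:Z_j\to X_j^a$ are all zero or all bijective.}

Their kernels form the PF chain $Z\cap C^a$, and their images form the PF chain $(Z+C^a)\cap X^a$. By \eqref{eq:modular}, the weights of these two chains add up to $u$. By \eqref{eq:gap}, one of them is zero. If the images vanish, we are done. If the kernels vanish, then $Z+C^a$ has weight $\kappa$. So $Z_j\oplus C_j^a=H$ for all $j$, and the maps are bijective.

\smallskip
\noindent\emph{Step 2. Matrix units and coordinates.}

For $a\neq b$, define
\[
\cD_p^{ab}=\{T=(T_j:X_j^a\to X_j^b)_{j=0}^p:\ \Gamma(T)\in\sQ_p\}.
\]
By Theorem \ref{thm:affine} for $X^a$ and $C^a$, this is a real vector space, and each $\Gamma(T)$ is a point. If $T\neq0$, then Step 1 shows that every $T_j$ is bijective. In that case $T^{-1}\in\cD_p^{ba}$, since it has the same graph. For distinct $a,b,c$, and for $T\in\cD_p^{ab}$ and $S\in\cD_p^{bc}$, we have
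\[
\Gamma(ST)=\big(\Gamma(T)+\Gamma(-S)\big)\cap(X^a+X^c).
\]
Hence $ST\in\cD_p^{ac}$. Write $a\sim b$ if $a=b$ or $\cD_p^{ab}\neq0$. We have shown that this is an equivalence relation.

Let $Z$ be a point. By Step 1, it projects bijectively onto some $X^a$. So $Z=\Gamma(\sum_{b\neq a}T^b)$ for sequences of maps $T^b_j:X^a_j\to X^b_j$. We have $T^b\in\cD_p^{ab}$, because
\[
\Gamma(T^b)=\Big(Z+\sum_{c\neq a,b}X^c\Big)\cap(X^a+X^b).
\]
Conversely, by Theorem \ref{thm:affine}, every choice of $T^b\in\cD_p^{ab}$, $b\neq a$, gives a point $\Gamma(\sum_{b\neq a}T^b)$.

\smallskip
\noindent\emph{Step 3. There is only one equivalence class.}

For a class $J$, put $H_J=\sum_{a\in J}U_a$, so that $H=\bigoplus_JH_J$. By Step 2, the initial term of any point lies in a single $H_J$. This applies to each of $U_0,\ldots,U_{2s-1}$.

Let $a\in J$ and $R=U_{a+1}+\cdots+U_{a+s-1}$. Since $U$ is split, $H=U_a\oplus R=R\oplus U_{a+s}$. The projection onto $H_J$ along the other summands maps $R$ into $R$. If $U_{a+s}$ were not contained in $H_J$, this projection would annihilate it, and we would get $H_J\subseteq R$. That is impossible, since $0\neq U_a\subseteq H_J$. Hence $\phi^s(U_a)\subseteq U_{a+s}\subseteq H_J$ for all $a\in J$. So $\phi^s(H_J)\subseteq H_J$, and $H_J=H$ by Lemma \ref{lem:primitive}(3).

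\smallskip
\noindent\emph{Step 4. For some $p$, every point can be prolonged.}

By Steps 2 and 3, the spaces $U_0,\ldots,U_{s-1}$ all have complex dimension $n/s$. Fix $0\neq x\in U_0$. The real-linear map $T\mapsto T_0x$ from $\cD_p^{01}$ to $U_1$ is injective by Step 2. Therefore
\[
1\leq\dim_\bR\cD_p^{01}\leq q\qquad(p_0\leq p\leq p_1),
\]
and the restriction maps $\cD_{p+1}^{01}\to\cD_p^{01}$ are injective for $p_0\leq p<p_1$. The range of $p$ contains $q+1$ integers, so one of these restriction maps is onto. Fix such a $p$.

Call a pair $(a,b)$ good if $\cD_{p+1}^{ab}\to\cD_p^{ab}$ is onto. Suppose $(a,b)$ is good. Then $(b,a)$ is good, by taking inverses. For $c\neq a,b$, choose a nonzero $S\in\cD_{p+1}^{bc}$, which exists by Step 3. Composition with $S$ identifies $\cD^{ab}$ with $\cD^{ac}$ at both lengths, and it commutes with restriction. So $(a,c)$ is good. Starting from $(0,1)$, we conclude that all pairs are good.

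By the description of points in Step 2, every point in $\sQ_p$ now extends to a point in $\sQ_{p+1}$. Deleting the initial term of the extension gives another point in $\sQ_p$, which extends in turn. Repeating this produces an infinite chain whose terms are balanced of weight $u$. This contradicts Lemma \ref{lem:primitive}(2).
\end{proof}

\begin{remark}
The multiplication of graphs in Step 2 is the classical device by which a modular lattice is coordinatized \cite{vN60}. The spaces $\cD_p^{ab}$ take the place of the off-diagonal entries of the matrix algebras that act on the PF eigenspace in \cite[Theorem 5.4]{HJLW23}.
\end{remark}

\subsection{The Length of PF Chains and the Main Theorem}

\begin{theorem}[\bf Length of PF Chains]\label{thm:length}
A proper PF chain has at most $3n+4\kappa$ terms.
\end{theorem}

\begin{proof}
For $s>1$, define
\[
F(s)=3s-\frac{4n}{\max\{s,2\}}.
\]
To a proper PF chain of length $\ell$ and weight $u$, assign the score $\ell+F(\kappa/u)$. By Lemma \ref{lem:primitive}(2), only finitely many scores occur. If proper PF chains exist, choose one of maximal score, and among these one of least weight. Call it $U$, let $\ell$ and $u$ be its length and weight, and put $s=\kappa/u$.

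Suppose that $\ell\geq n+s$ and $\ell\geq2s+2n/s$. Then Lemma \ref{lem:nonsplit} or Lemma \ref{lem:split} gives a proper PF chain of length $\ell'$ and weight $v$, with $s'=\kappa/v\geq2s$. If $U$ is not split, then
\[
\ell-\ell'\leq s+s'\leq3(s'-s)\leq F(s')-F(s).
\]
If $U$ is split, then $s\geq2$ and
\[
\ell-\ell'\leq2s+\frac{2n}s\leq3(s'-s)+\frac{4n}s-\frac{4n}{s'}=F(s')-F(s).
\]
In both cases the new chain has a smaller weight and at least the same score. This contradicts the choice of $U$.

Hence $\ell<n+s$ or $\ell<2s+2n/s$. In the first case the score is less than $n+4s$. In the second case it is less than $5s$, since $2n/s\leq4n/\max\{s,2\}$. As $s\leq\kappa\leq n$, the maximal score is less than $n+4\kappa$. Finally $F>-2n$, so every proper PF chain has length less than $3n+4\kappa$.
\end{proof}

\begin{corollary}\label{cor:plateau}
In a proper chain, at most $7n$ terms have the same weight.
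\end{corollary}

\begin{proof}
The weight is nondecreasing along the chain, so the terms of a given weight form a block $V_a,\ldots,V_b$. For $a+m\leq j\leq b$, Proposition \ref{prop:delay} gives
\[
\alpha(V_j)+\beta(V_j)=\alpha(V_{j-m})+\beta(V_j)\leq\kappa.
\]
So these terms, if there are any, form a proper PF chain. By Theorem \ref{thm:length}, the block has at most $m+3n+4\kappa=4n+3\kappa\leq7n$ terms.
\end{proof}

\begin{theorem}[\bf The Wielandt Inequality for Positive Maps]\label{thm:main}
Suppose $\Phi$ is a primitive positive map on $M_n(\bC)$, $n\geq2$. Then for every nonzero $x\geq0$ and every $k\geq0$,
\begin{align}\label{eq:rank}
\rank\Phi^k(x)\geq\min\Big\{n,\frac{k+1}{7n}\Big\}.
\end{align}
In particular, $\gamma(\Phi)\leq7n(n-1)$, and
\[
n^2-2n+2\leq\gamma(M_n(\bC)^+)\leq7n(n-1).
\]
\end{theorem}

\begin{proof}
Let $V_j=\cR(\Phi^j(x))$, and suppose $V_k\neq H$. By Lemma \ref{lem:primitive}(1), the chain $(V_0,\ldots,V_k)$ is proper. By Proposition \ref{prop:weights},
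\[
1\leq\alpha(V_0)\leq\cdots\leq\alpha(V_k)\leq\dim V_k.
\]
Corollary \ref{cor:plateau} gives $k+1\leq7n\dim V_k$, which proves \eqref{eq:rank}. For $k=7n(n-1)$, the right side of \eqref{eq:rank} exceeds $n-1$, so $\Phi^k(x)$ is invertible. The lower bound is Remark \ref{rem:lower}.
\end{proof}

\begin{remark}
By Remark \ref{rem:lower}, the denominator $7n$ in \eqref{eq:rank} is optimal up to a constant factor. We do not expect the constant $7$ to be sharp.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{$C^*$-Algebras and Symmetric Cones}

Theorem \ref{thm:main} passes to other cones as follows. Let $\mathcal S$ be a real space of Hermitian $n\times n$ matrices containing $I$, and let $\cK=\mathcal S\cap M_n(\bC)^+$. The interior of $\cK$ in $\mathcal S$ consists of its positive-definite elements. Suppose there is a positive, trace-preserving projection $E$ of the Hermitian matrices onto $\mathcal S$. If $T$ preserves $\cK$, then $TE$ extends to a positive map on $M_n(\bC)$, and $(TE)^k=T^kE$. Since $E$ maps $M_n(\bC)^+\setminus\{0\}$ onto $\cK\setminus\{0\}$, the map $TE$ is primitive whenever $T$ is, with the same index. Hence, for $n\geq2$,
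\begin{align}\label{eq:retract}
\gamma(\cK)\leq7n(n-1).
\end{align}

\begin{corollary}
Suppose $\mathfrak A=\bigoplus_iM_{n_i}(\bC)$ and $n=\sum_in_i\geq2$. Then every primitive positive map on $\mathfrak A$ has index at most $7n(n-1)$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:retract} to the compression onto the diagonal blocks.
\end{proof}

A symmetric cone is a self-dual proper cone whose automorphism group is transitive on its interior. The irreducible ones are the half-line, the Lorentz cones of dimension at least $3$, the cones of positive-semidefinite $r\times r$ matrices over $\bR$, $\bC$ and $\mathbb H$ with $r\geq3$, and one exceptional cone of dimension $27$ \cite{FK94}.

\begin{theorem}[\bf Symmetric Cones]
Every irreducible symmetric cone $\cK$ has finite maximal exponent. If $\cK$ is not the exceptional cone, then
\[
\tfrac14\dim\cK\leq\gamma(\cK)\leq14\dim\cK.
\]
\end{theorem}

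\begin{proof}
The half-line has maximal exponent $1$. Aubrun and Bai proved that the Lorentz cone of dimension $N$ has maximal exponent $N$ \cite{AB23}. The boundary of the exceptional cone is cut out by its cubic determinant, so Remark \ref{rem:finite} applies to it.

The matrix cones have dimensions $r(r+1)/2$, $r^2$ and $r(2r-1)$. Over $\bR$, we apply \eqref{eq:retract} with $n=r$ and $E(x)=(x+\overline x)/2$. Over $\bC$, we apply Theorem \ref{thm:main}. Over $\mathbb H$, we apply \eqref{eq:retract} with $n=2r$ and $E(x)=(x+\Omega\overline x\Omega^*)/2$, where $\Omega$ is the standard symplectic matrix. In each case the bound is at most $14\dim\cK$. The map $\Phi_0$ of Remark \ref{rem:lower} is defined on all three cones. It gives
\[
\gamma(\cK)\geq r^2-2r+2\geq\tfrac12r^2\geq\tfrac14\dim\cK.\qedhere
\]
\end{proof}

\subsection{Comparison with the Theory of Schwarz Maps}

Rahaman's theorem states that a primitive, trace-preserving Schwarz map on $M_n(\bC)$ has index at most $2(n-1)^2$ \cite{Rah20}. Such a map is unital, so it never lowers the rank of a positive matrix. His proof uses multiplicative domains to bound the time for which the rank can stay constant. The plan of bounding each such period by $O(n)$ is the one we have followed, and his constant is better in that setting.

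In our terms, a map that never lowers the rank has $\alpha(V)=\dim V$. Indeed, every cut then satisfies $\dim B_{j+1}\geq\dim A_j$, so a cut from $V$ to $0$ costs at least $\dim V$. Corollary \ref{cor:plateau} says that the rank of $\Phi^k(x)$ increases at least once in every $7n$ steps until it is full, without any use of the Schwarz inequality. For a general positive map the rank can fall. The weight $\alpha$ then replaces the rank, and the lattice of PF chains replaces the projections of the multiplicative domain.

It remains open to find the exact value of $\gamma(M_n(\bC)^+)$ for $n\geq3$, and to decide whether it is $(1+o(1))n^2$.

\end{document}
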